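\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathcal{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\BZ}{{\mathbb Z}}
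\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Fusion categories with a gap in the formal codegrees]{A Landau theorem for fusion categories with a gap in the formal codegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a pseudo-unitary fusion category of rank $r$ and dimension $D$ with no formal codegree in the interval $(c,\sqrt{cD}\,]$ satisfies $D\le B(c)r^2$. We also show that only finitely many spherical fusion categories have second largest formal codegree below a given bound.
\end{abstract}

\maketitle

\section{Introduction}

The classification of fusion categories by rank rests on a question raised by Ostrik in \cite{O2}: are there only finitely many fusion categories of each rank? The answer is positive in rank 2 \cite{O2}, for pivotal categories of rank 3 \cite{O3}, and in rank 4 \cite{DPP}. In arbitrary rank it is positive for categories of integer Frobenius--Perron dimension \cite[Proposition 8.38]{ENO}, for modular categories \cite{BNRW, Li}, and for braided categories \cite{JMNR}.

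For finite groups the corresponding statement is a theorem of Landau, deduced from the class equation. A fusion category $\C$ has a class equation too. Its {\em formal codegrees} $f_E$, indexed by the irreducible representations $E$ of the Grothendieck ring, satisfy
\begin{equation}\label{class}
\sum_E\frac{\dim(E)}{f_E}=1,
\end{equation}
and the largest of them is $\FPdim(\C)$. When the $f_E$ are integers and the rank is fixed, \eqref{class} forbids a very long gap between two consecutive formal codegrees, and finiteness follows. For irrational $f_E$ this argument fails, because a small formal codegree can have a huge Galois conjugate. For based rings the conclusion fails as well: there are infinite families in which one formal codegree tends to infinity while all the others stay bounded.

In this paper we show that such gaps cannot occur in categories.

\begin{theorem}\label{gap}
For every $c\ge 1$ there is a constant $B(c)$ with the following property. Let $\C$ be a pseudo-unitary fusion category of rank $r$ and dimension $D$ which has no formal codegree $f$ with $c<f\le\sqrt{cD}$. Then
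$$D\le B(c)\,r^2.$$
\end{theorem}

Thus, for any $\eta>0$, the dimension $D$ is bounded in terms of the rank and of the formal codegrees not exceeding $D^{1/2+\eta}$. We deduce Theorem \ref{gap} from the following statement, in which the rank does not appear.

\begin{theorem}\label{second}
For every $c$ there are only finitely many spherical fusion categories such that $f_E\le c$ for all $E$ other than the Frobenius--Perron character.
\end{theorem}

The hardest case of Theorem \ref{second} is that of quadratic dimensions. Here we prove more.

\begin{theorem}\label{quad}
For every positive integer $n$ there are only finitely many pseudo-unitary fusion categories $\C$ such that the dimensions of the objects generate a quadratic field $L$ and
$$\Tr_{L/\BQ}\left(\frac{\dim(X)}{\dim(\C)}\right)\in\frac1n\BZ\qquad\mbox{for all } X\in\C.$$
\end{theorem}

The closest earlier results concern particular families of rings, mostly those with one orbit of non-invertible basis elements, and they rely mainly on estimates for sums of roots of unity; see \cite[Section 4]{O3} and \cite{La, EIP, Sng, MY, SWY}. The theorems above make no assumption on the shape of the fusion rules or on the existence of subcategories. For instance they apply to simple categories, and also to near-group categories with any given group, see Examples \ref{nearex} and \ref{simpleex}. The conductor inequality of Schopieray \cite{Sdim} restricts $L$ in Theorem \ref{quad} to a finite list. It does not exclude the infinite families, governed by a Pell equation, that live in one fixed field.

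Our approach to these families is modeled on Brauer's use of involutions in finite groups. Call a simple object of the Drinfeld center {\em even} if its twist has even order. We show that the $S$-transform of the projection onto the even objects has only powers of 2 in its denominators (Proposition \ref{Pi}). This gives linear relations of bounded length among dimensions. Passing to the limit in these relations, we find that the even objects contribute nothing to a certain second Gauss sum modulo a large prime. This determines the Gauss sum, and a parity argument (Proposition \ref{parity}) shows that its value is impossible.

Ostrik's question itself is not settled here. In the pseudo-unitary case, what remains is to bound the formal codegrees below $D^{1/2+\eta}$; see Remark \ref{limit}. Our proof gives no explicit value for $B(c)$.

\section{Preliminaries}

All categories are defined over $\BC$. We write $\O(\C)$ for the set of isomorphism classes of simple objects of $\C$ and $K(\C)$ for its Grothendieck ring. In a spherical category $d_X$ denotes the dimension of $X$, and a pseudo-unitary category always carries the spherical structure with $d_X>0$. By Ocneanu rigidity \cite[Theorem 2.28]{ENO}, only finitely many fusion categories have Frobenius--Perron dimension below a given bound. So in each finiteness statement it is enough to bound this dimension.

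\subsection{Formal codegrees}\label{codeg}
Let $\C$ be a spherical fusion category and let $E\in\Irr(K(\C))$. The central element $\alpha_E=\sum_{X\in\O(\C)}\Tr([X],E)[X^*]$ acts by zero on the other irreducible representations, and by a scalar $f_E$ on $E$. The numbers $f_E$ are real algebraic integers, they are at least $1$, and $f_{\sigma E}=\sigma(f_E)$ for any Galois automorphism $\sigma$. They satisfy \eqref{class} and divide $\dim(\C)$; see \cite{Od} and \cite[Section 2.3]{O3}. The formal codegree of the dimension character is $\dim(\C)$.

Let $F:\Z(\C)\to\C$ be the forgetful functor and let $I$ be its right adjoint.

\begin{theorem}[{\cite[Theorem 2.13]{O3}}]\label{I1}
We have $I(\be)=\bigoplus_E\dim(E)A_E$, where the $A_E$ are distinct simple objects and $d_{A_E}=\dim(\C)/f_E$.
\end{theorem}

\subsection{Modular data of the center}\label{data}
Put $D=\dim(\C)$ and $\O=\O(\Z(\C))$. Let $S$ be the $S$-matrix of $\Z(\C)$ divided by $D$, let $T=\diag(\theta_V)$ be the matrix of twists, and let $N$ be the order of $T$. These matrices act on $K(\Z(\C))\ot\BC=\BC^{\O}$. We set
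$$s_V=S_{\be V}=d_V/D,\qquad s=(s_V)_{V\in\O}=S[\be].$$
For $a$ prime to $N$ let $\sigma_a$ be the automorphism $\zeta_N\mapsto\zeta_N^a$ of $\BQ(\zeta_N)$. We use the following facts.

(a) The matrix $S$ is symmetric and unitary, $S^2[V]=[V^*]$, and $STS=T^{-1}ST^{-1}$. The entries of $S$ lie in $\BQ(\zeta_N)$, and
$$\begin{pmatrix}0&-1\\1&0\end{pmatrix}\mapsto S,\qquad \begin{pmatrix}1&1\\0&1\end{pmatrix}\mapsto T$$
defines a representation of $SL_2(\BZ/N\BZ)$, see \cite[Theorems 6.7 and 7.1]{NS2}.

(b) The characters of $K(\Z(\C))$ are $h_V(U)=S_{UV}/s_V$, $V\in\O$. The operator of multiplication by $z$ is $M_z=S^{-1}\diag(h_V(z))S$. The numbers $h_V(U)$ and $1/s_V$ are algebraic integers, and $|h_V(U)|\le\FPdim(U)$. See \cite[Chapter 3]{BK} and \cite[Proposition 3.3]{ENO}.

(c) Each $\sigma\in\Gal(\BQ(\zeta_N)/\BQ)$ induces a permutation $\hat\sigma$ of $\O$ such that
$$\sigma\circ h_V=h_{\hat\sigma V},\qquad \sigma(S_{VU})=\pm S_{\hat\sigma V,U},\qquad \theta_{\hat\sigma V}=\sigma^2(\theta_V),$$
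where the sign does not depend on $U$, see \cite[Theorem II]{DLN}.

If $J\subset\O$ is stable under all $\hat\sigma$, then (c) gives
\begin{equation}\label{galsum}
\sum_{V\in J}s_V^2\theta_V^a=\sigma_a^{-1}\Big(\sum_{V\in J}s_V^2\theta_V\Big)\qquad\mbox{for $a$ prime to $N$.}
\end{equation}

The {\em dimension field} $L$ of $\C$ is generated by the numbers $d_X$, $X\in\C$. Since $d_X=d_{I(X)}/D$, it is a real subfield of $\BQ(\zeta_N)$. The next lemma is a weak form of Schopieray's inequality \cite[Theorem 5.1]{Sdim}; we include its short proof.

\begin{lemma}\label{cond}
Let $\chi$ be a character of $\Gamma=\Gal(L/\BQ)$ of conductor $q$. Then
$$\Big|\frac1{|\Gamma|}\sum_{\sigma\in\Gamma}\frac{\chi(\sigma)}{\sigma(D)}\Big|\le\frac{\sqrt q}{\varphi(q)}.$$
\end{lemma}

\begin{proof}
By (a) we have $\sum_Vs_V^2\theta_V=1/D$. So by \eqref{galsum} the average on the left equals $\sum_Vs_V^2g_V$, where $g_V$ is the mean of $\bar\chi(\sigma_a)\theta_V^a$ over $a\in(\BZ/N\BZ)^\times$. This mean vanishes unless $q$ divides the order $m$ of $\theta_V$. In that case it is a Gauss sum of absolute value at most $\sqrt q$, divided by $\varphi(m)\ge\varphi(q)$. Finally $\sum_Vs_V^2=1$.
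\end{proof}

\subsection{Frobenius--Schur indicators}
We need two results of Ng and Schauenburg.

\begin{theorem}[{\cite[Section 2 and Corollary 5.6]{NS2}}]\label{GFS}
Let $\A$ be a spherical fusion category and let $S^{\A}$ be the $S$-matrix of $\Z(\A)$ divided by $\dim(\A)$. For $W\in\O(\Z(\A))$, $X\in\A$ and $m\ge1$ the number
$$\nu_m^W(X)=\sum_{V\in\O(\Z(\A))}S^{\A}_{WV}\,\theta_V^m\,[F(V):X]$$
is the trace of an operator on $\Hom(F(W),X^{\ot m})$ whose $m$th power is the scalar $\theta_W^{-1}$. In particular, it is an algebraic integer.
\end{theorem}

A change of conventions may replace $W$ or $X$ by its dual on one side; this affects none of our arguments. The second result generalizes a formula of Bantay. In a modular category $\M$ the usual indicators are given by
\begin{equation}\label{bantay}
\nu_m(Z)=\frac1{\dim(\M)}\sum_{X,Y\in\O(\M)}[X\ot Y:Z]\,d_Xd_Y\,\theta_X^m\theta_Y^{-m},
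\end{equation}
see \cite[Theorem 7.5]{NS1}. For simple $Z$ we have $\nu_1(Z)=\delta_{Z,\be}$, while $\nu_2(Z)$ is $\pm1$ if $Z$ is self-dual and $0$ otherwise. Let $h$ be a real-valued character of $K(\M)$. Multiplying \eqref{bantay} by $h(Z)$ and summing, we get
\begin{equation}\label{square}
\sum_{Z\in\O(\M)}\nu_2(Z)h(Z)=\frac1{\dim(\M)}\Big|\sum_{Z\in\O(\M)}d_Zh(Z)\theta_Z^2\Big|^2.
\end{equation}

\subsection{Two results from number theory}
Below $\Nm$ is the absolute norm and $\operatorname{ht}$ is the logarithmic Weil height.

\begin{theorem}[{\cite[Theorem 1]{Sch}}]\label{prim}
Let $\varepsilon$ be a unit of a number field which is not a root of unity. For every sufficiently large $m$ there is a prime ideal modulo which $\varepsilon$ has multiplicative order exactly $m$.
\end{theorem}

\begin{theorem}[{\cite[Corollary 1]{CZ}}]\label{gcd}
Let $L$ be a number field and let $\eta>0$. Only finitely many pairs $u,v$ of multiplicatively independent units of $L$ satisfy
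$$\log\Nm\big((u-1,v-1)\big)>\eta\max(\operatorname{ht}(u),\operatorname{ht}(v)).$$
\end{theorem}

\section{Twists of even order}

A simple object of a ribbon category is called {\em even} or {\em odd} according to the parity of the order of its twist. In this section $\C$ is an arbitrary spherical fusion category, and we keep the notation of Section \ref{data}.

\subsection{Integrality away from 2}
Let $P$ be the diagonal matrix with entry $1$ at the odd objects of $\Z(\C)$ and entry $0$ at the even ones, and put
$$\Pi=S^{-1}PS.$$
This is an orthogonal projection. Also $\Pi s=s$, since the unit object is odd.

\begin{proposition}\label{Pi}
The entries of $\Pi$ are rational. If $e\ge0$ and $2^e/D^2$ is integral at all primes above $2$, then the entries of $2^e\Pi$ are integers, and each row of $\Pi$ has at most $4^e$ nonzero entries.
\end{proposition}

The proof rests on the following lemma. The congruence for traces of rotations used in it comes from the proofs of Cauchy's theorem in \cite{KSZ, NS1}.

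\begin{lemma}\label{local}
Let $p$ be a prime and write $N=N_pN'$, where $N_p$ is a power of $p$ and $p\nmid N'$. Let $m\ge|\O|$ be a power of $p$ with $N_p\mid m$ and $m\equiv1\pmod{N'}$. Then the entries of $\Theta=S^{-1}T^mS$ are integral at every prime $\fP$ of $\BQ(\zeta_N)$ above $p$.
\end{lemma}

\begin{proof}
The matrices $\left(\begin{smallmatrix}1&m\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-m&1\end{smallmatrix}\right)$ satisfy the braid relation both modulo $N_p$ and modulo $N'$. Hence by \ref{data}(a)
\begin{equation}\label{braid}
T^m\Theta T^{-m}=\Theta^{-1}T^m\Theta.
\end{equation}
Define a linear operator $\psi$ on $\BC^\O$ by $\psi(y)=ST^mM_yT^{-m}s$. For $X,W\in\O$ the $W$-coordinate of $\psi([X])$ is
$$\sum_{U,V\in\O}S_{WU}\,s_V\,\theta_U^m\theta_V^{-m}\,[U\ot V:X].$$
This is the indicator $\nu_m^{W\boxtimes\be}(X)$ for the category $\A=\Z(\C)$, whose center is $\A\boxtimes\A^{rev}$. By Theorem \ref{GFS} it is a sum of $[X^{\ot m}:W]$ numbers, each an $m$th root of $\theta_W^{-1}$. Extend $\fP$ to $\bar\BQ$. Since $m$ is a power of $p$, all these roots are congruent modulo $\fP$ to one of them, say $\omega_W$. Therefore
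$$\psi([X])_W\equiv\omega_W\,([X]^m)_W\pmod\fP.$$

Let $y=\sum_Xy_X[X]$ have $\fP$-integral coefficients in $\BQ(\zeta_N)$. Since $m\equiv1\pmod{N'}$, we have $y_X^m\equiv y_X$. The ring $K(\Z(\C))$ is commutative, so $y^m\equiv\sum_Xy_X[X]^m$. Hence
\begin{equation}\label{frob}
\psi(y)_W\equiv\omega_W\,(y^m)_W\pmod\fP.
\end{equation}

By \ref{data}(b) we have $\Theta=M_z$ with $z=\Theta[\be]$, so it is enough to show that $z$ is $\fP$-integral. Suppose it is not. Choose $\pi\in\BQ(\zeta_N)$ of positive valuation such that $y=\pi z$ is $\fP$-integral and $y\not\equiv0$. The eigenvalues $\pi\theta_V^m$ of $M_y$ vanish modulo $\fP$. Thus $M_y$ is nilpotent modulo $\fP$, so $y^m\equiv0$, and $\psi(y)\equiv0$ by \eqref{frob}. On the other hand, using \eqref{braid} and the fact that $S^2$ commutes with $T$, we find
$$\psi(y)=\pi S\Theta^{-1}T^m\Theta S[\be]=\pi T^{-m}\Theta T^mS^2[\be]=T^{-m}y\not\equiv0.$$
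This contradiction proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pi}]
We have $\Pi_{UW}=\sum_{V\text{ odd}}\bar S_{VU}S_{VW}$. By \ref{data}(c) this number is rational, and by \ref{data}(b) its product with $D^2$ is an algebraic integer. Write $N=2^aN_0$ with $N_0$ odd. Let $p$ be an odd prime and let $\Theta$ be as in Lemma \ref{local}. Then
$$\Pi=2^{-a}\sum_{j=0}^{2^a-1}\Theta^{jN_0},$$
so $\Pi$ is $p$-integral. Thus $2^e\Pi$ is an integer matrix. The last claim follows from $\sum_W\Pi_{UW}^2=\Pi_{UU}\le1$.
\end{proof}

\subsection{A parity argument}
A finite group in which $g^2=1$ has only one solution is of odd order. Here is a version of this fact for modular categories.

\begin{proposition}\label{parity}
Let $\M$ be a modular category with $\sum_{Z\in\O(\M)}\nu_2(Z)d_Z=1$. Then all simple objects of $\M$ are odd.
\end{proposition}

\begin{proof}
Square the given equality and reduce modulo $2$ in the ring of algebraic integers. The simple objects which are not self-dual come in pairs of equal dimension, so
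$$1\equiv\sum_{Z\simeq Z^*}d_Z^2\equiv\dim(\M)\pmod 2.$$
Thus no prime above $2$ divides $\dim(\M)$. By Cauchy's theorem \cite[Theorem 3.9]{BNRW}, $\dim(\M)$ and the order of the twist are divisible by the same prime ideals.
\end{proof}

\section{Quadratic dimension fields}

This section is devoted to Theorem \ref{quad}. Suppose that for some $n$ there is a sequence of categories $\C$ satisfying its hypotheses with $D=\dim(\C)\to\infty$. We omit the index of the sequence, and we pass to subsequences and discard finitely many terms whenever convenient. A quantity is called {\em controlled} if it takes only finitely many values along the sequence. We write $a'$ for the conjugate of $a\in L$.

\subsection{Special objects}\label{special}
Put
$$\tau=\frac1D+\frac1{D'},\qquad x=\frac D{D'},\qquad\mbox{so that}\qquad D=\frac{1+x}\tau.$$
We have $\tau\in\frac1n\BZ$ and $1\le D'\le D$. Hence $\tau$ is controlled, $D'\le2n$, and $x\to\infty$. By Lemma \ref{cond} the conductor $q$ of $L$ is bounded. So we may assume that $\tau$ and $L=\BQ(\sqrt q)$ are constant.

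Choose $\sigma\in\Gal(\BQ(\zeta_N)/\BQ)$ which is nontrivial on $L$, and let $A=\hat\sigma(\be)$. By \ref{data}(c) we have $s_V'=S_{AV}$ for all $V$; the sign is $+$, as one sees by taking $V=\be$. In particular $d_A=x$, so $A\ne\be$. For $V\in\O$ put
$$t_V=s_V+s_V',\qquad u_V=s_V'/s_V=h_V(A).$$
Thus $t_V=s_V(1+u_V)$. The number $u_V$ is an algebraic integer, and $u_{\hat\sigma V}=u_V'=u_V^{-1}$. So $u_V$ is a unit and $x^{-1}\le|u_V|\le x$. Let $\varepsilon>1$ be the fundamental unit of $L$. Then
\begin{equation}\label{units}
x=u_\be=\varepsilon^k\ \mbox{ with }k\to\infty,\qquad u_V=\pm\varepsilon^j\ \mbox{ with }|j|\le k.
\end{equation}

Call $V$ {\em special} if $t_V\ne0$, that is, if $u_V\ne-1$. The hypothesis and the unitarity of $S$ give
\begin{equation}\label{tV}
t_V=\sum_{X\in\O(\C)}[F(V):X]\,\Tr_{L/\BQ}(d_X/D)\in\tfrac1n\BZ,\qquad\sum_{V\in\O}t_V^2=2.
\end{equation}
So there are at most $2n^2$ special objects, and the numbers $t_V$ are controlled. The set of special objects is stable under the Galois action. By \ref{data}(c), the twist of a special object therefore has at most $2n^2$ images under squares of Galois automorphisms. Hence these twists have bounded order.

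\begin{lemma}\label{two}
The valuations of $D$ at the primes above $2$ are bounded.
\end{lemma}

\begin{proof}
Otherwise $\varepsilon^k\to-1$, along a subsequence, in the completion of $L$ at some prime $\mathfrak q$ above $2$. Then $-1$ lies in the closure of the group generated by $\varepsilon^3$. The residue field has $2$ or $4$ elements, so $\varepsilon^3\equiv1\pmod{\mathfrak q}$ and this closure is an infinite procyclic pro-$2$ group. Such a group is isomorphic to $\BZ_2$ and has no element of order $2$.
\end{proof}

By Proposition \ref{Pi} it follows that the entries of $\Pi$ are controlled and that its rows have boundedly many nonzero entries.

\subsection{Passing to the limit}\label{lim}
Let $J_0$ be the set of special objects. For $i=0,1$ let $J_{i+1}$ consist of $J_i$ and of all $V$ such that $\Pi_{UV}\ne0$ for some $U\in J_i$. These sets have bounded size. After passing to a subsequence we may identify $J_0\subset J_1\subset J_2$ with fixed finite sets in such a way that the following hold:

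(i) the numbers $\Pi_{UV}$ and $t_V$ are constant for $U,V\in J_2$;

(ii) for $V\in J_0$, either $u_V$ is constant, or $|u_V|\to\infty$, or $u_V\to0$;

(iii) for $V\in J_2\setminus J_0$, either $s_V$ is constant or $s_V\to0$.

\noindent
For (iii) note that $s_V'=-s_V$, so $1/s_V$ is an algebraic integer in $\BQ\sqrt q$, and these form a discrete set. Define $\delta\in\BQ^\O$ by
$$\delta_V=\begin{cases}-t_V&\mbox{if $V\in J_0$ and $|u_V|\to\infty$,}\\ \phantom{-}t_V&\mbox{if $V\in J_0$ and $u_V\to0$,}\\ \phantom{-}0&\mbox{otherwise.}\end{cases}$$

\begin{lemma}\label{delta}
For every even $V\in\O$ we have $\sum_U\delta_US_{UV}=0$.
\end{lemma}

\begin{proof}
Put $a_V=s_V-s_V'\in\BQ\sqrt q$. Since $\Pi$ is rational and fixes $s$, it fixes the vector $(a_V)$. Thus
\begin{equation}\label{rel}
\sum_{V\in J_2}\Pi_{UV}a_V=a_U\qquad\mbox{for }U\in J_1.
\end{equation}
For special $V$ we have $a_V=t_V(1-u_V)/(1+u_V)$, so $a_V\to\delta_V$ whenever $\delta_V\ne0$. For every other $V\in J_2$ the number $a_V$ is constant or tends to $0$. In all cases
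$$\lim a_V\in\delta_V+\BQ\sqrt q.$$
Passing to the limit in \eqref{rel} and comparing rational parts, we get $(\Pi\delta)_U=\delta_U$ for $U\in J_1$. For $U\notin J_1$ both sides vanish, since $\Pi$ is symmetric. Hence $\Pi\delta=\delta$, which means $PS\delta=S\delta$.
\end{proof}

\subsection{Reduction modulo a large prime}
By Theorem \ref{prim} there is a prime $\fP$ of $\bar\BQ$ modulo which $\varepsilon$ has order $2k$. Its residue characteristic $p$ satisfies $p^2>2k$, so $p\to\infty$. We may therefore assume, for any given controlled algebraic quantity, that it is either zero or a unit at $\fP$. In particular
\begin{equation}\label{xD}
x\equiv-1,\qquad D\equiv0\pmod\fP.
\end{equation}

Let $\E\subset\Z(\C)$ be the full subcategory of objects of integer dimension. It is a fusion subcategory, because $d_V'\le d_V$ for every object $V$, with equality exactly when $d_V\in\BZ$. Each $W\in\O(\E)$ is special, with $t_W=\tau d_W$. So the number of simple objects of $\E$, their dimensions and their twists are controlled.

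Let $\B$ be the centralizer of $\E$ in $\Z(\C)$. By \cite{Mm}, the centralizer of $\B$ is $\E$, we have $\dim(\B)\dim(\E)=D^2$, and
\begin{equation}\label{cent}
\sum_{W\in\O(\E)}d_WS_{WV}=\begin{cases}\dim(\E)s_V&\mbox{if }V\in\O(\B),\\0&\mbox{otherwise.}\end{cases}
\end{equation}
The set $\O(\B)$ is stable under the Galois action, as it is defined by the conditions $h_V(W)=d_W$ for $W\in\O(\E)$.

\begin{proposition}\label{even}
If $V\in\O(\B)$ is even, then $s_V$ is $\fP$-integral.
\end{proposition}

\begin{proof}
Let $U$ be special. If $u_U\equiv-1\pmod\fP$, then \eqref{units} and the choice of $\fP$ force $u_U\in\{-1,x,x^{-1}\}$, and $-1$ is excluded. So if $u_U\ne x^{\pm1}$, then $s_U=t_U/(1+u_U)$ is $\fP$-integral, and so is $S_{UV}=s_Uh_U(V)$.

Since $u_U=x\,d_U'/d_U$, the objects with $u_U=x$ are the objects $W\in\O(\E)$. For them $\delta_W=-\tau d_W$. The objects with $u_U=x^{-1}$ are the objects $\hat\sigma W$, $W\in\O(\E)$. For them $S_{\hat\sigma W,V}=\sigma(S_{WV})$, where the sign is again found by taking $V=\be$, and $\delta_{\hat\sigma W}=\tau d_W$. By \eqref{cent} these two kinds of objects contribute
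$$\tau\dim(\E)(s_V'-s_V)$$
to the sum in Lemma \ref{delta}. The sum vanishes and its other terms are $\fP$-integral. Hence $s_V-s_V'$ is $\fP$-integral. So is $s_V+s_V'=t_V$, and $p\ne2$.
\end{proof}

The transparent simple objects of $\B$ are the objects $W\in\O(\E\cap\B)$, and they have $\theta_W=\pm1$. By \eqref{xD} the number $s_W=d_W/D$ is not $\fP$-integral, so $\theta_W=1$ by Proposition \ref{even}. Thus $\E\cap\B\simeq\Rep(H)$ for a finite group $H$ of controlled order, and $\B$ admits a modularization \cite{Br, Mg}. This is a modular category $\M$ of dimension $\dim(\B)/|H|$, namely the de-equivariantization of $\B$, with a surjective ribbon functor $\Phi:\B\to\M$. For $V\in\O(\B)$ the object $\Phi(V)$ is a sum of at most $|H|$ simple objects, all of the same dimension and of twist $\theta_V$. Moreover
\begin{equation}\label{reg}
\sum_{V\in\O(\B)}d_V[\Phi(V)]=|H|\sum_{Z\in\O(\M)}d_Z[Z].
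\end{equation}
In particular all dimensions in $\M$ lie in $L$.

\subsection{Gauss sums}
Consider the sums
$$y_j=D\sum_{V\in\O(\B)}s_V^2\theta_V^j,\qquad y^*=D'\sum_{V\in\O(\B)}s_Vs_V'\theta_V^2,\qquad\beta=\sum_{Z\in\O(\M)}\nu_2(Z)d_Z.$$
By \eqref{reg} we have
$$y_j=\frac{|H|}D\sum_{Z\in\O(\M)}d_Z^2\theta_Z^j,\qquad y^*=\frac{|H|}D\sum_{Z\in\O(\M)}d_Zd_Z'\theta_Z^2.$$
In any modular category $|\sum_Zd_Z^2\theta_Z|^2$ is the global dimension. Together with \eqref{square} this gives
\begin{equation}\label{beta}
|y_1|^2=\frac{|H|}{\dim(\E)},\qquad|y_2|^2=\beta\,|y_1|^2,\qquad|y^*|^2=\beta'\,|y_1|^2.
\end{equation}
Also, by \eqref{cent} and the relation $STS=T^{-1}ST^{-1}$,
$$y_1=\frac1{\dim(\E)}\sum_{W\in\O(\E)}d_W^2\theta_W^{-1},$$
so $y_1$ is controlled.

\begin{lemma}\label{contr}
The algebraic numbers
$$\lambda=\frac1\tau\Big(\frac{y_2}D+\frac{y^*}{D'}\Big),\qquad\mu=\frac1\tau\Big(\frac{|y_2|^2}D+\frac{|y^*|^2}{D'}\Big)$$
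are controlled.
\end{lemma}

\begin{proof}
We have $\tau\lambda=\sum_{V\in\O(\B)}s_Vt_V\theta_V^2$. Only special objects contribute, so $\tau\lambda$ lies in a fixed number field. By the Cauchy--Schwarz inequality all its conjugates have absolute value at most $\sqrt2$. By \eqref{cent} and \eqref{tV},
$$\dim(\E)\,\tau\lambda=\sum_{W\in\O(\E)}\ \sum_{X\in\O(\C)}d_W\Tr_{L/\BQ}(d_X/D)\,\nu_2^W(X).$$
So $n\dim(\E)\tau\lambda$ is an algebraic integer by Theorem \ref{GFS}. Hence $\lambda$ is controlled.

By \eqref{beta} we have
$$\tau\mu=|y_1|^2\sum_{Z\in\O(\M)}\nu_2(Z)\Tr_{L/\BQ}(d_Z/D).$$
If $Z$ is a summand of $\Phi(V)$, then $\Tr_{L/\BQ}(d_Z/D)=t_V/l$, where $l\le|H|$ is the length of $\Phi(V)$. So the sum has at most $2n^2|H|$ nonzero terms, and each of them is controlled.
\end{proof}

Choose $b$ prime to $N$ and congruent to $2$ modulo the odd part of $N$. By \eqref{galsum},
\begin{equation}\label{yb}
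y_b=\begin{cases}\sigma_b^{-1}(y_1)&\mbox{if $\sigma_b$ is trivial on $L$,}\\ \sigma_b^{-1}(y_1)\,x&\mbox{otherwise.}\end{cases}
\end{equation}
Put $\xi=\sigma_b^{-1}(y_1)$ in the first case and $\xi=-\sigma_b^{-1}(y_1)$ in the second. Then $\xi$ is controlled, and $|\xi|=|y_1|$ because $|y_1|^2$ is rational.

\begin{proposition}\label{y2}
We have $y_2=\xi$. In particular $\beta=1$.
\end{proposition}

\begin{proof}
For odd $V$ we have $\theta_V^2=\theta_V^b$. So only even objects contribute to $y_2-y_b$ and to its complex conjugate. By Proposition \ref{even}, \eqref{xD} and \eqref{yb} we obtain
\begin{equation}\label{cong}
y_2\equiv\xi,\qquad\bar y_2\equiv\bar\xi\pmod\fP.
\end{equation}
Put $w=y_2-\lambda$. The definition of $\lambda$ says that $y^*=\lambda-w/x$. Substituting this into the definition of $\mu$, we see that the cross terms cancel and $\mu=|\lambda|^2+|w|^2/x$. Thus
$$|y_2-\lambda|^2=\kappa x,$$
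where $\kappa=\mu-|\lambda|^2$ is controlled and nonnegative. Reduce this equality modulo $\fP$, using \eqref{cong} and $x\equiv-1$:
$$|\xi-\lambda|^2+\kappa\equiv0\pmod\fP.$$
The left side is controlled, so it equals zero. Both of its terms are nonnegative real numbers, so $\kappa=0$ and $\lambda=\xi$. Hence $y_2=\xi$, and $\beta=1$ by \eqref{beta}.
\end{proof}

\subsection{Proof of Theorem \ref{quad}}
By Propositions \ref{y2} and \ref{parity} all simple objects of $\M$ are odd, and hence so are those of $\B$. We now let the Galois group act on the second indicator; compare the use of odd exponent for near-group categories in \cite{SWY}.

We have $y_b=y_2=\xi$, so $|y_b|=|y_1|$. Since $x>1$, formula \eqref{yb} shows that $\sigma_b$ is trivial on $L$. Thus $\sigma_b$ fixes all dimensions in $\M$ and squares all twists. Applying it to \eqref{bantay} with $m=1$, we find that $\nu_2(Z)=0$ for all simple $Z\ne\be$ in $\M$.

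But $\dim(\M)$ is a rational multiple of $D^2$, and so it is irrational. Hence $Y\mapsto d_Y'$ is a real character of $K(\M)$ different from the dimension. The characters of $K(\M)$ correspond to the simple objects, with complex conjugation corresponding to duality. So $\M$ has a self-dual simple object $Z\ne\be$, and $\nu_2(Z)=\pm1$. This contradiction proves the theorem. \qed

\begin{example}\label{nearex}
Let $\C$ be a near-group category with group $G$ and non-invertible simple object $X$. If $\FPdim(X)\in\BZ$, then $[X\ot X:X]<|G|$. Otherwise we may assume, after Galois conjugation, that $\C$ is pseudo-unitary; see \cite[Appendix A]{O3} for both facts. Then $d_Xd_X'=-|G|$ and $D=d_X(d_X-d_X')$, whence $\Tr_{L/\BQ}(1/D)=1/|G|$ and $\Tr_{L/\BQ}(d_X/D)=0$. So Theorem \ref{quad} applies with $n=|G|$, and only finitely many near-group categories have group $G$.
\end{example}

\begin{example}\label{simpleex}
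The hypotheses of Theorems \ref{second} and \ref{quad} do not force the Grothendieck ring to have a proper nontrivial based subring. For $j\ge1$ the ring $K(j,j+1,j,j+1)$ of \cite[Section 3.1]{O3} has none. It has a character with values $1,1,-1$ and formal codegree $3$. So it satisfies the numerical hypotheses with $c=3$ and $n=3$, although its dimension grows with $j$.
\end{example}

\section{Gaps in the formal codegrees}

\subsection{Proof of Theorem \ref{second}}
We may take $c$ to be a positive integer. Suppose that there is a sequence of categories as in the theorem with $\FPdim(\C)\to\infty$. By \eqref{class} the ring $K(\C)$ has at most $c+1$ irreducible representations.

{\em Step 1: reduction to pseudo-unitary categories.} If the dimension character is not Galois conjugate to the Frobenius--Perron character, then all conjugates of $\dim(\C)$ lie in $[1,c]$. The number $\FPdim(\C)$ divides $\dim(\C)$, and all its conjugates are at least $1$. These two numbers generate a field of degree at most $(c+1)^2$, and taking norms gives $\FPdim(\C)\le c^{(c+1)^2}$. So, after Galois conjugation, we may assume that $\C$ is pseudo-unitary.

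Let $L$ be the dimension field, $\Gamma=\Gal(L/\BQ)$ and $g=|\Gamma|\le c+1$. We may assume that $g$ is constant. The conjugates of the dimension character by the elements of $\Gamma$ are distinct, so
\begin{equation}\label{small}
1\le\sigma(D)\le c\qquad\mbox{for }1\ne\sigma\in\Gamma.
\end{equation}

{\em Step 2: denominators.} Let $e_\sigma=\sum_X\sigma(d_X/D)[X]$ be the central idempotent of the character $\sigma\circ\dim$, and put
$$e=\sum_{\sigma\in\Gamma}e_\sigma=\sum_{X\in\O(\C)}\Tr_{L/\BQ}(d_X/D)[X].$$
Then $1-e=\sum_E\alpha_E/f_E$, where $E$ runs over the remaining irreducible representations. The coefficients of $\alpha_E$ are algebraic integers. Each of these $f_E$ has degree at most $c$ and all its conjugates in $[1,c]$, so it divides a positive integer not exceeding $c^c$. Therefore $ne\in K(\C)$ for $n=(c^c)!$.

If $g=1$ this gives $D\le n$, and if $g=2$ then Theorem \ref{quad} applies. So assume $g\ge3$.

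{\em Step 3: the field may be taken constant.} Identify $\Gamma$ with a fixed group. We may assume that $1/\sigma(D)$ has a limit $p_\sigma$ for each $\sigma$, and that the conductor of each character of $\Gamma$ is constant or tends to infinity. The characters of constant conductor form a group; let $\Gamma_0\subset\Gamma$ be their common kernel. By Lemma \ref{cond} the Fourier transform of $\sigma\mapsto p_\sigma$ vanishes at all other characters. Hence this function is constant on $\Gamma_0$. But $p_1=0$, while $p_\sigma\ge1/c$ for $\sigma\ne1$ by \eqref{small}. So $\Gamma_0$ is trivial, the conductor of $L$ is bounded, and we may assume that $L$ is constant.

{\em Step 4: a large common divisor.} For $\sigma\ne1$ let $\fa_\sigma$ be the ideal of the ring of integers of $L$ generated by the numbers $d_X-\sigma(d_X)$, $X\in\C$. It is nonzero. For any choice of objects $X_\sigma$ we have
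$$ne\prod_{\sigma\ne1}\big([X_\sigma]-\sigma(d_{X_\sigma})\big)=n\prod_{\sigma\ne1}\big(d_{X_\sigma}-\sigma(d_{X_\sigma})\big)\,e_1.$$
The coefficients on the left are algebraic integers, and the coefficient of $[\be]$ in $e_1$ is $1/D$. Hence $D$ divides the ideal $n\prod_{\sigma\ne1}\fa_\sigma$. Since $\Nm(D)\ge D$, we may assume that for one fixed $\sigma\ne1$
\begin{equation}\label{big}
\log\Nm(\fa_\sigma)\ge\frac1g\log D.
\end{equation}

For $\rho\in\Gamma$ the number $D/\rho(D)$ is the dimension of an object of $\C$, by Theorem \ref{I1}. It has norm $1$, so it is a unit, and
$$\frac D{\rho(D)}\equiv\frac{\sigma(D)}{\sigma\rho(D)}\pmod{\fa_\sigma}.$$
Put $w=D/\sigma(D)$. Multiplying by the unit $\rho(D)/\sigma(D)$, we get $w\equiv\rho(w)$ for all $\rho$. The product of the $g$ conjugates $\rho(w)$ is $1$, so
\begin{equation}\label{wg}
\rho(w)^g\equiv1\pmod{\fa_\sigma}\qquad\mbox{for all }\rho\in\Gamma.
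\end{equation}

Since $g\ge3$ we can fix $\rho\notin\{1,\sigma\}$. Put $u=w^g$ and $v=\rho(w)^g$. By \eqref{small}, the vectors $(\log\gamma(u))_{\gamma\in\Gamma}$ and $(\log\gamma(v))_{\gamma\in\Gamma}$, divided by $g\log D$, converge in $\mathbb R[\Gamma]$ to
$$[1]-[\sigma^{-1}]\qquad\mbox{and}\qquad[\rho^{-1}]-[\rho^{-1}\sigma^{-1}].$$
These limits are linearly independent. Hence $u$ and $v$ are eventually multiplicatively independent, and their heights tend to infinity and are $O(\log D)$. By \eqref{wg} the ideal $\fa_\sigma$ divides $(u-1,v-1)$. Now \eqref{big} contradicts Theorem \ref{gcd}. \qed

\subsection{Proof of Theorem \ref{gap}}
We may assume $D>c$. By Theorem \ref{I1} and the hypothesis, every simple summand of $I(\be)$ is either {\em small}, of dimension less than $\sqrt{D/c}$, or {\em large}, of dimension at least $D/c$. The unit object is small. Let $R\subset I(\be)$ be the sum of the small isotypic components.

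A tensor product of two small objects has dimension less than $D/c$, so it has no large summand. Therefore $R$ is a subalgebra of the connected \'etale algebra $I(\be)$. The canonical non-degenerate pairing on $I(\be)$ pairs the isotypic components of dual objects. So it remains non-degenerate on $R$, and $R$ is \'etale, see \cite[Remark 3.4]{DMNO}.

By \cite[Theorem 4.10 and its proof]{DMNO}, the algebra $R$ corresponds to a fusion subcategory $\C_1\subset\C$ with $\dim(\C_1)=D/d_R$. The center $\Z(\C_1)$ is the category of dyslectic $R$-modules in $\Z(\C)$. Under this identification the induction of the unit object of $\C_1$ is the $R$-module $I(\be)$, and a module $M$ has dimension $d_M/d_R$.

Apart from $R$ itself, every simple summand of the $R$-module $I(\be)$ consists of large objects. So its dimension in $\Z(\C_1)$ is at least $D/(c\,d_R)=\dim(\C_1)/c$. By Theorem \ref{I1} this means that $\C_1$ satisfies the hypothesis of Theorem \ref{second}. Hence $\dim(\C_1)\le B_1$, where $B_1$ depends only on $c$. Finally,
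$$d_R\le\sqrt D\sum_E\dim(E)\le r\sqrt D.$$
Thus $D=d_R\dim(\C_1)\le B_1r\sqrt D$, and the theorem holds with $B(c)=\max(c,B_1^2)$. \qed

\begin{remark}\label{limit}
The exponent $\frac12$ is a natural boundary for the method. Consider near-group rings with a fixed group and growing multiplicity, with dimension $\Delta$ and conjugate $\Delta'$. The tensor square of such a ring has dimension $D=\Delta^2$. It has the bounded formal codegree $c=\Delta'^2$ and the formal codegree $\Delta\Delta'=\sqrt{cD}$. These rings are excluded through their subrings. Our argument says nothing about simple based rings with the same formal codegrees.
\end{remark}

\end{document}
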